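\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\spk}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}
\title[Dynamic boundary conditions in $L^p$-spaces]{Dynamic boundary conditions in $L^p$-spaces:\\ semigroups with and without maximal regularity}
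\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parabolic systems of arbitrary order with general dynamic boundary conditions in smooth bounded domains. Under natural ellipticity conditions, we determine all reflexive Triebel--Lizorkin spaces $Y$ on the boundary for which the problem generates a $C_0$-semigroup in $L^p(\Omega)\times Y$, and all those for which it has maximal regularity. The latter property is equivalent to a bounded $H^\infty$-calculus. In $L^p(\Omega)\times L^p(\Gamma)$ we obtain explicit necessary and sufficient conditions. Generation and maximal regularity differ at critical exponents. In particular, a boundary value problem for the heat equation in the disc, with constant coefficients, generates a holomorphic semigroup in $L^{3/2}$ and fails to have maximal regularity.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with parabolic problems with dynamic boundary conditions,
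\begin{equation}\label{1-1}
\begin{alignedat}{2}
\partial_t u-Au&=f&\quad&\text{in }(0,T)\times\Omega,\\
\partial_t\rho+B_0u+C_0\rho&=g&&\text{on }(0,T)\times\Gamma,\\
B_ju&=C_j\rho&&\text{on }(0,T)\times\Gamma\quad(j=1,\dots,md),
\end{alignedat}
\end{equation}
in a bounded domain $\Omega\subset\R^n$ with smooth boundary $\Gamma$. Here $A$ is a $d\times d$ system of differential operators of order $2m$, the $B_j$ are boundary operators, and the $C_j$ act along $\Gamma$ on the additional unknown $\rho$. One reads \eqref{1-1} as a Cauchy problem for the operator $\cA(u,\rho)=(Au,-B_0u-C_0\rho)$ in $L^p(\Omega)\times Y$, where $Y$ is a function space on $\Gamma$. We ask for which $Y$ this operator generates a semigroup, has maximal regularity, or has a bounded $H^\infty$-calculus. For most choices of $Y$ the data $C_j\rho$ are rough, in the sense that they lie outside the trace spaces of $H^{2m}_p(\Omega)$.

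There are two reasons to look for a complete answer. The first comes from the models behind \eqref{1-1}, among them the heat equation with Wentzell boundary conditions, Cahn--Hilliard equations with surface energy, and linearized Stefan problems. The general class was studied by Denk, Pr\"uss and Zacher \cite{DPZ}, who proved maximal regularity and obtained a holomorphic semigroup for one particular trace space $Y$. We also refer to \cite{PRZ} for the Cahn--Hilliard equation and to \cite{NS} for mixed-order systems in the half-space. The more natural space $Y=L^p(\Gamma)$ is not accessible in this way. It has been reached for operators given by forms (\cite{AMPR}, \cite{BER}, \cite{DKP}). Beyond these, Denk, Plo\ss, Rau and Seiler \cite{DPRS} developed a solution theory for rough boundary data and used it to show that the linearized Cahn--Hilliard equation generates a holomorphic semigroup in $L^p(\R^n_+)\times L^p(\R^{n-1})$. Denk, Lindemulder and Seiler \cite{DLS} then treated maximal regularity for several model problems in the half-space. We know of no result in $L^p(\Omega)\times L^p(\Gamma)$ for the general class, and of no description of the admissible spaces $Y$.

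The second reason is the question of Brezis whether every generator of a holomorphic semigroup in $L^p$ has maximal regularity. It was answered in the negative by Kalton and Lancien \cite{KL}, and explicit examples were given by Fackler \cite{Fa}. These are multipliers with respect to specially constructed Schauder bases. For classical elliptic boundary value problems, in contrast, the conditions which give a holomorphic semigroup also give a bounded $H^\infty$-calculus (\cite{DDHPV}). We will see that this is no longer true for dynamic boundary conditions. The problem
\begin{equation}\label{1-2}
\partial_tu=\Delta u\ \text{ in }\Omega,\qquad u=-\Delta_\Gamma\rho,\quad \partial_t\rho=\Delta_\Gamma^3\rho\ \text{ on }\Gamma
\end{equation}
\emph{generates a holomorphic semigroup in $L^{3/2}(\Omega)\times L^{3/2}(\Gamma)$ and does not have maximal regularity}, already when $\Omega$ is the disc. The same happens for the linearized Stefan problem with surface tension in $L^p(\Omega)\times H_p^{2-2/p}(\Gamma)$, for every $p\ne2$.

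Our results can be summarized as follows. From $p$ and the orders of the operators in \eqref{1-1} we compute a boundary order $b$ and two numbers $s_-\le s_+$, see \eqref{3-1} and \eqref{3-2}. Let the problem be elliptic in the sense of Section~\ref{sec3}, and let $Y=F^s_{qr}(\Gamma)$ with $s\in\R$ and $1<q,r<\infty$. This scale contains $L^q$, $H^s_q$ and $B^s_{qq}$. Then maximal regularity and the bounded $H^\infty$-calculus are both \emph{equivalent} to
\begin{equation}\label{M}
B^{s_+}_{pp}(\Gamma)\subset Y\subset B^{s_-}_{pp}(\Gamma).
\end{equation}
If $b<2m$, the generation of a semigroup is equivalent to \eqref{M} as well. If $b\ge2m$, it is equivalent to the weaker condition
\begin{equation}\label{G}
B^{s_+}_{p1}(\Gamma)\subset Y\subset B^{s_-}_{p\infty}(\Gamma).
\end{equation}
Whenever the semigroup exists, it is holomorphic. For differential problems in $L^p(\Omega)\times L^p(\Gamma)$ with $B_0$ of order less than $2m$, we also characterize the required ellipticity of the dynamic condition by the spectrum of a single principal symbol.

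We start from the reduction to an operator of Dirichlet-to-Neumann type (cf.\ \cite{EF}), whose symbol is controlled by a Newton polygon as in \cite{DPZ} and \cite{DV}. As in \cite{DPRS}, the interior component is recovered by applying Poisson operators to rough data. The main step is to decompose the boundary into dyadic frequencies and, at the same time, the domain into dyadic layers. A boundary frequency $\tau$ turns out to interact with the layer at distance $\tau^{-\kappa}$ from $\Gamma$, for a certain $\kappa\ge1$. Different layers add up in $\ell^p$, whereas different frequencies in $L^p(\Gamma)$ add up in $\ell^2$. For $b\ge2m$, one value of the resolvent sees essentially one frequency, while maximal regularity involves all of them. This explains the gap between \eqref{M} and \eqref{G}. The mismatch between $\ell^p$ and $\ell^2$ was observed for Poisson operators by Hummel (\cite{Hu}, Proposition~4.13), who showed that the optimally normalized Poisson operators of the Dirichlet Laplacian are not $R$-bounded for $p<2$; see also \cite{DLS}. Unlike \cite{DPRS}, we assume infinite smoothness of the domain and the coefficients.

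In Section~\ref{sec2} we collect the necessary facts on parameter-dependent operators and prove layer estimates for Poisson operators and traces. Section~\ref{sec3} contains the definition of $\cA$ and the estimates for its resolvent. The converse estimates are shown in Section~\ref{sec4}. They lead to the main result (Theorem~\ref{main}) and to its explicit form in $L^p(\Omega)\times L^p(\Gamma)$ (Theorem~\ref{Lp}). In Section~\ref{sec5} we obtain a bounded $H^\infty$-calculus for Cahn--Hilliard equations in domains (Corollary~\ref{CH}) and the examples without maximal regularity (Corollary~\ref{counter}).

\section{Parameter-dependent operators and traces}\label{sec2}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with $C^\infty$-boundary $\Gamma$, all coefficients are of class $C^\infty$, and $p,q,r\in(1,\infty)$. Functions have values in finite-dimensional spaces which we do not indicate. We write $\|\cdot\|_q$ for the norm in $L^q(\Gamma)$. Dual exponents, dual spaces and transposed operators are marked by a prime, and all pairings $\spk{\cdot,\cdot}$ are bilinear. Near $\Gamma$ we use coordinates $(x',x_n)\in\Gamma\times[0,\eps_0]$ with $x_n=\operatorname{dist}(x,\Gamma)$, and we put $\gamma_\alpha u:=\partial_n^\alpha u|_{x_n=0}$. The sign $\lesssim$ stands for an inequality up to a constant which is independent of the variables and parameters under consideration. We set $\Sigma_\theta:=\{z\ne0:|\arg z|<\theta\}$ and
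\[
\omega(y):=\min\{y,1/y\}^{\delta}\quad(y>0),\qquad \delta:=\min\{1/p,1/p'\}.
\]
We will often use that
\begin{equation}\label{2-1}
\omega(y)\omega(z)\le\omega(y/z),\qquad y\mapsto y^{-1/p}\omega(y)\text{ is non-increasing}.
\end{equation}

\subsection{Function spaces and pseudodifferential families}

Let $\Lambda:=(1-\Delta_\Gamma)^{1/2}$ and $\Pi_k:=\varphi_k(\Lambda)$, where $(\varphi_k)_{k\ge0}$ is a smooth dyadic partition of unity on $[1,\infty)$ with $\operatorname{supp}\varphi_k\subset[2^{k-1},2^{k+1}]$. The norm of $g$ in the Besov space $B^s_{qr}(\Gamma)$ is equivalent to the $\ell^r$-norm of $(2^{ks}\|\Pi_kg\|_q)_k$, also for $r\in\{1,\infty\}$. The Triebel--Lizorkin space $F^s_{qr}(\Gamma)$ is a UMD space with dual $F^{-s}_{q'r'}(\Gamma)$, and $C^\infty(\Gamma)$ is dense in it. We have $F^s_{q2}=H^s_q$ and $F^s_{qq}=B^s_{qq}$. By \cite{ST} and \cite{Tr}, Section~3.3.1,
\begin{align}
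F^s_{qr}(\Gamma)\subset B^{s_0}_{p\infty}(\Gamma)&\iff s-s_0\ge(n-1)\max\{0,\tfrac1q-\tfrac1p\},\label{2-2}\\
F^s_{qr}(\Gamma)\subset B^{s_0}_{pp}(\Gamma)&\iff\text{\eqref{2-2} holds, and $s>s_0$ or $r\le p$}.\label{2-3}
\end{align}

\begin{definition}
A \emph{weight} is a positive function $w=w(\tau,z)$ of $\tau\ge1$ and of a parameter $z$ from an arbitrary set such that $w(\tau_1,z)\lesssim w(\tau_2,z)\,\omega(\tau_1/\tau_2)^{-N}$ for some $N$. A family $P=P(z)$ of operators on $\Gamma$ belongs to $\Psi(w)$ if, for all smooth $\chi_1,\chi_2$ supported in a common (not necessarily connected) chart, $\chi_1P\chi_2$ is a pseudodifferential operator whose symbol $\mathsf p$ satisfies
\[
|\partial_{x'}^\beta\partial_{\xi'}^\alpha\mathsf p(x',\xi',z)|\le C_{\alpha\beta}\,w(\spk{\xi'},z)\spk{\xi'}^{-|\alpha|},\qquad\spk{\xi'}:=(1+|\xi'|^2)^{1/2}.
\]
We call $P^0$ a \emph{principal symbol} of $P$ if $\mathsf p-\chi_1P^0\chi_2$ satisfies these estimates for large $|\xi'|$ with $w/\tau$ in place of $w$.
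\end{definition}

Clearly $\Psi(w_1)\cap\Psi(w_2)=\Psi(\min\{w_1,w_2\})$. The other rules we need are standard.

\begin{lemma}\label{calc}
Let $P\in\Psi(w)$ and $Q\in\Psi(w_1)$.
\begin{enumerate}[a)]
\item $P'\in\Psi(w)$, and $PQ\in\Psi(ww_1)$ with principal symbol $P^0Q^0$.
\item $\|P(z)\|_{L(F^s_{qr}(\Gamma))}\lesssim\sup_\tau w(\tau,z)$.
\item If $|\partial_\tau^\alpha f(\tau,z)|\le C_\alpha w(\tau,z)\tau^{-\alpha}$ for all $\alpha$, then $f(\Lambda,z)\in\Psi(w)$. In particular, $\Pi_k\in\Psi(\omega(2^{-k}\tau)^N)$ for every $N$, with $k$ as a parameter.
\item If $\chi$ is smooth with small support in a chart, then, uniformly on $\Gamma$,
\[
P(\chi e^{ix'\xi'})=P^0(x',\xi',z)\chi e^{ix'\xi'}+O\big(w(|\xi'|,z)/|\xi'|\big)\quad(|\xi'|\to\infty).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) is the calculus of \cite{Ho}, Sections~18.1, 18.4 and 18.5, for the metric $|dx'|^2+\spk{\xi'}^{-2}|d\xi'|^2$. Its estimates depend on a weight only through the constants in the definition of a weight. Part b) is the boundedness of operators of order zero, applied to $P/\sup_\tau w$. For $w=\tau^N$, $N\in\R$, part c) is found in \cite{Ta}, Section~XII.1. Applying this for large positive and negative $N$, we get $(\varphi_kf)(\Lambda,z)\in\Psi(w(2^k,z)\omega(2^{-k}\tau)^N)$ for all $N$, and we sum over $k$. Part d) restates the definition of $P^0$.
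\end{proof}

\subsection{Poisson operators}

Let $A$ be a $d\times d$ system of differential operators of order $2m$ on $\overline\Omega$. Unless stated otherwise, the indices $i,j$ run from $1$ to $md$. Let $B_j$ be scalar-valued differential boundary operators of order $m_j<2m$. Homogeneous principal symbols carry the superscript $0$. We fix $\theta\in(\frac\pi2,\pi)$ and assume the following in the whole paper.
\begin{itemize}
\item[\textbf{(A1)}] $(\lambda-A,B_1,\dots,B_{md})$ is parameter-elliptic in $\overline{\Sigma_\theta}$. That is, for $\lambda\in\overline{\Sigma_\theta}$, the matrix $\lambda-A^0(x,\xi)$ is invertible if $(\xi,\lambda)\ne0$, and for $(\xi',\lambda)\ne0$ the problem
\[
(\lambda-A^0(x',\xi',D_n))v=0\quad(x_n>0),\qquad B_i^0(x',\xi',D_n)v(0)=\delta_{ij}\quad\text{for all }i
\]
has exactly one decaying solution $v=v_j$.
\item[\textbf{(A2)}] There are scalar-valued differential boundary operators $G_i$ of order $n_i<2m$ which complete the $B_j$ to a Dirichlet system. That is, for each $\alpha\in\{0,\dots,2m-1\}$ exactly $d$ of the operators $B_j,G_i$ have order $\alpha$, and their coefficients of $\gamma_\alpha$ form an invertible matrix at every point of $\Gamma$.
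\end{itemize}
For $d=1$, condition (A2) follows from (A1) at $\xi'=0$, with the $G_i$ being the traces $\gamma_\alpha$, $\alpha\notin\{m_1,\dots,m_m\}$. We put
\[
\pi_{ij}(x',\xi',\lambda):=G_i^0(x',\xi',D_n)v_j(0).
\]
This function is smooth, and homogeneous of degree $n_i-m_j$ in $(\xi',\lambda^{1/2m})$.

From now on, $\lambda$ varies in $\Sigma:=\lambda_0+\overline{\Sigma_\theta}$. The number $\lambda_0>0$ is so large that $|\lambda|\ge1$ on $\Sigma$, and it will be enlarged when necessary. We always write
\[
\mu:=|\lambda|^{1/2m},\qquad M:=\max\{\tau,\mu\}.
\]
For $\ell\ge1$ let $\Omega_\ell:=\{2^{-\ell}\eps_0<x_n\le2^{1-\ell}\eps_0\}$, let $\Omega_0$ be the rest of $\Omega$, and let $\one_\ell$ be the indicator function of $\Omega_\ell$. By $A_B$ we denote the realization of $A$ in $L^p(\Omega)$ with domain $\{u\in H_p^{2m}(\Omega):B_ju=0\text{ for all }j\}$. We quote the following known facts.

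\begin{proposition}\label{known}
Let $\lambda_0$ be sufficiently large.
\begin{enumerate}[a)]
\item $R_B(\lambda):=(\lambda-A_B)^{-1}$ exists on $\Sigma$, $\|\lambda R_B(\lambda)\|\lesssim1$, and $\lambda_0-A_B$ has a bounded $H^\infty(\Sigma_\vartheta)$-calculus for every $\vartheta>\pi-\theta$.
\item For smooth data, the problem $(\lambda-A)u=f$, $B_ju=g_j$ has a unique smooth solution $u=R_B(\lambda)f+\sum_jK_j(\lambda)g_j$. For $\alpha\in\{0,1\}$, the family $g\mapsto(\partial_\lambda^\alpha K_j(\lambda)g)(\cdot,x_n)$ with parameter $(\lambda,x_n)\in\Sigma\times[0,\eps_0]$ belongs to
\[
\Psi\big(M^{-m_j-2m\alpha}(1+x_nM)^{-1}\big),
\]
and $\|\partial_\lambda^\alpha K_j(\lambda)g\|_{L^p(\Omega_0)}\lesssim\mu^{-N}\|\Lambda^{-N}g\|_p$ for every $N$.
\item $G_iK_j\in\Psi(M^{n_i-m_j})$, with principal symbol $\pi_{ij}$.
\end{enumerate}
\end{proposition}

For a), see \cite{DDHPV}. Parts b) and c) are weak forms of the theorem that the inverse of a parameter-elliptic differential problem belongs to the parameter-dependent Boutet de Monvel calculus with infinite regularity (\cite{Gr}, Chapters~2 and~3, going back to \cite{Se}). For $\alpha=1$ one uses $\partial_\lambda K_j=-R_BK_j$.

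\begin{lemma}[Layer estimate]\label{layer}
Let $P\in\Psi(w)$ and $\alpha\in\{0,1\}$. Then
\[
\|\one_\ell\,(\partial_\lambda^\alpha K_j)(\lambda)P\|_{L(L^p(\Gamma),L^p(\Omega))}\lesssim\sup_{\tau\ge1}\,wM^{-m_j-2m\alpha-1/p}\,\omega(2^{-\ell}M)\qquad(\ell\ge0).
\]
If $P$ is replaced by $P\Pi_k$, the supremum can be replaced by the value at $\tau=2^k$.
\end{lemma}

\begin{proof}
For $\ell\ge1$, Proposition~\ref{known}~b) and Lemma~\ref{calc}~a), b) give the bound
\[
2^{-\ell/p}\sup_\tau wM^{-m_j-2m\alpha}(1+2^{-\ell}M)^{-1},
\]
and $y^{1/p}(1+y)^{-1}\le\omega(y)$. For $\ell=0$ we get the bound $\sup_\tau w(\mu\tau)^{-N}$, and $M\le\mu\tau$. The last statement follows from Lemma~\ref{calc}~c), because the expression under the supremum is a weight.
\end{proof}

\subsection{Green's formula and boundary traces}

By (A2), there is a Dirichlet system of operators $\wt G_j$ of order $2m-1-m_j$ and $\wt B_i$ of order $2m-1-n_i$ such that
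\begin{equation}\label{green}
\int_\Omega(Au\cdot v-u\cdot A'v)\,dx=\sum_j\spk{B_ju,\wt G_jv}+\sum_i\spk{G_iu,\wt B_iv}
\end{equation}
for smooth $u,v$ (\cite{LM}, Chapter~2, and \cite{Gr}, Section~1.6). The problem $(\lambda-A',\wt B_1,\dots,\wt B_{md})$ again satisfies (A1), as one sees from the corresponding formula on the half-line. We denote its Poisson operators by $\wt K_i(\lambda)$. Inserting $v=\wt K_i\phi$ and $u=R_Bf$ or $u=K_jg$ into \eqref{green}, we find
\begin{equation}\label{2-5}
G_iR_B=-\wt K_i',\qquad(G_iK_j)'=-\wt G_j\wt K_i.
\end{equation}

The next lemma shows that a solution with large traces must be large in a thin layer. It will be the source of all necessary conditions.

\begin{lemma}\label{trace}
Let $T$ be one of the operators $B_j,G_i$, and let $m_T$ be its order. For smooth $u$ and $\phi$, $\lambda\in\C$ and $y\ge\max\{1,|\lambda|^{1/2m}\}$, and with $f:=(\lambda-A)u$, we have
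\[
|\spk{Tu,\phi}|\lesssim y^{m_T+1}\|(1+\Lambda/y)^{4m}\phi\|_{p'}\int_0^{\eps_0/y}\big(\|u(\cdot,x_n)\|_p+y^{-2m}\|f(\cdot,x_n)\|_p\big)\,dx_n.
\]
\end{lemma}

\begin{proof}
Let $\wt T$ be the operator paired with $T$ in \eqref{green}. Its order is $\alpha_0:=2m-1-m_T$. Fix $\chi\in C_0^\infty([0,\eps_0))$ with $\chi=1$ near $0$. Since a Dirichlet system is triangular with invertible diagonal, there are differential operators $Q_\alpha$ on $\Gamma$ of order at most $\alpha-\alpha_0$ such that
\[
v:=\chi(yx_n)\sum_{\alpha=\alpha_0}^{2m-1}x_n^\alpha\,Q_\alpha\phi
\]
satisfies $\wt Tv=\phi$ and is annihilated by the other operators $\wt G_j,\wt B_i$. For fixed $x_n$, each derivative of $v$ of order $\beta\le2m$ has $L^{p'}(\Gamma)$-norm $\lesssim y^{\beta-\alpha_0}\|(1+\Lambda/y)^{4m}\phi\|_{p'}$. By \eqref{green}, $\spk{Tu,\phi}=\int_\Omega(u\cdot(\lambda-A')v-f\cdot v)\,dx$, and H\"older's inequality gives the claim.
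\end{proof}

Let $H_{p,A}(\Omega):=\{u\in L^p(\Omega):Au\in L^p(\Omega)\}$ with the graph norm. We recall that $C^\infty(\overline\Omega)$ is dense in this space (cf.\ \cite{LM}). Indeed, if $(f,v)\in L^{p'}(\Omega)^2$ annihilates $(u,Au)$ for all smooth $u$, the extension of $v$ by zero lies in $H^{2m}_{p'}(\R^n)$ by elliptic regularity. Hence $v$ is a limit of test functions in $H^{2m}_{p'}(\Omega)$, and $(f,v)=(-A'v,v)$ annihilates the whole graph. By Lemma~\ref{trace} with $y=1$ and $\lambda=0$, the operators $B_j$ and $G_i$ therefore extend to continuous maps $H_{p,A}(\Omega)\to H_p^{-4m}(\Gamma)$. By continuity, every $u\in H_{p,A}(\Omega)$ satisfies
\begin{equation}\label{2-6}
u=R_Bf+\sum_jK_jB_ju,\qquad G_iu=G_iR_Bf+\sum_j(G_iK_j)B_ju
\end{equation}
in the sense of distributions, where $\lambda\in\Sigma$ and $f=(\lambda-A)u$.

\section{The resolvent problem}\label{sec3}

\subsection{The operator and its critical orders}

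Our last standing assumption concerns the coupling in \eqref{1-1}. The unknown $\rho$ may be vector-valued.
\begin{itemize}
\item[\textbf{(A3)}] $B_0=\sum_iE_iG_i$. Each of the operators $C_0$, $C_j$, $E_i$ is either zero or a classical pseudodifferential operator on $\Gamma$ whose principal symbol does not vanish identically.
\end{itemize}

\begin{remark}
For differential problems, (A3) is only a normalization. Let $B_0$ be any differential boundary operator containing at most $2m-1$ normal derivatives. By (A2), it is a combination of the $B_j$ and $G_i$ with tangential differential operators as coefficients. We replace $B_ju$ by $C_j\rho$ and absorb these terms into $C_0$.
\end{remark}

\begin{definition}
Let $Y=F^s_{qr}(\Gamma)$ with $s\in\R$, and let $X:=L^p(\Omega)\times Y$. The operator $\cA$ in $X$ is given by $\cA(u,\rho):=(Au,-B_0u-C_0\rho)$ on
\[
D(\cA):=\{(u,\rho)\in H_{p,A}(\Omega)\times Y:\ B_ju=C_j\rho\text{ for all }j,\ B_0u+C_0\rho\in Y\}.
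\]
\end{definition}

Let $c_j$ and $e_i$ be the orders of $C_j$ and $E_i$, the zero operator having order $-\infty$, and let $c_0:=\max\{0,\operatorname{ord}C_0\}$. We define
\begin{equation}\label{3-1}
b:=\max_{i,j}\{c_0,\ e_i+c_j+n_i-m_j\},\qquad
\kappa:=\max_{i,j}\Big\{1,\ \frac{c_0}{2m},\ \frac{e_i+c_j}{2m-n_i+m_j}\Big\}
\end{equation}
and
\begin{equation}\label{3-2}
s_-:=\max_j\big\{c_j-\kappa(m_j+\tfrac1p)\big\},\qquad s_+:=\min_i\big\{\kappa(2m-n_i-\tfrac1p)-e_i\big\}.
\end{equation}
Then $s_-\le s_+$, and $\kappa>1$ holds if and only if $b>2m$. If $s_-=-\infty$ or $s_+=\infty$, the corresponding embeddings in \eqref{M} and \eqref{G} are omitted.

For $\lambda\in\Sigma$ we set
\[
\cK(\lambda):=\sum_jK_j(\lambda)C_j,\qquad\wt\cK(\lambda):=\sum_i\wt K_i(\lambda)E_i',\qquad S(\lambda):=\lambda+C_0+B_0\cK(\lambda).
\]
By \eqref{2-5} and \eqref{2-6}, every $(u,\rho)\in D(\cA)$ with $(\lambda-\cA)(u,\rho)=(f,g)$ satisfies
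\begin{equation}\label{3-3}
u=R_Bf+\cK\rho,\qquad S\rho=g+\wt\cK'f.
\end{equation}
Conversely, smooth functions which satisfy \eqref{3-3} solve the resolvent equation. The operator $\cA$ is closed, by the continuity of the traces. It is densely defined, as its domain contains $(v+\cK(\lambda_0)\rho,\rho)$ for all $v\in C_0^\infty(\Omega)$ and $\rho\in C^\infty(\Gamma)$.

We introduce the weights
\[
V:=\max_{i,j}\{\tau^{c_0},\ \tau^{e_i+c_j}M^{n_i-m_j}\},\qquad W:=\max\{|\lambda|,V\},\qquad a:=\max_j\tau^{c_j}M^{-m_j-1/p}.
\]
By Proposition~\ref{known}~c), we have $S-\lambda\in\Psi(V)$, and $S\in\Psi(W)$ has the principal symbol
\[
\sigma(x',\xi',\lambda):=\lambda+C_0^0(x',\xi')+\sum_{i,j}E_i^0(x',\xi')\,\pi_{ij}(x',\xi',\lambda)\,C_j^0(x',\xi').
\]
The following ellipticity condition of Newton polygon type (cf.\ \cite{DPZ}, \cite{DV}) says that the terms in $\sigma$ do not cancel. It is assumed only where stated.
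\begin{itemize}
\item[\textbf{(N)}] For all $\lambda\in\overline{\Sigma_\theta}$ and $(x',\xi')\in T^*\Gamma$ such that both $|\lambda|$ and $|\xi'|$ are sufficiently large, $\sigma$ is invertible and $|\sigma(x',\xi',\lambda)^{-1}|\lesssim W(|\xi'|,\lambda)^{-1}$.
\end{itemize}

\begin{remark}[The transposed problem]\label{transp}
Replace $A$, $B_j$, $C_j$, $B_0$, $C_0$, $p$, $Y$ by $A'$, $\wt B_i$, $E_i'$, $-\sum_jC_j'\wt G_j$, $C_0'$, $p'$, $Y'$. This gives a problem of the same type. By \eqref{2-5}, the families $\cK$ and $S$ turn into $\wt\cK$ and $S'$. The differences $n_i-m_j$ do not change, hence neither do $b$, $\kappa$, $V$, $W$, or the validity of (N). The number $s_-$ turns into $-s_+$. By duality, the left embeddings in \eqref{M} and \eqref{G} are thus equivalent to the right embeddings for the transposed problem.
\end{remark}

Let $b_*:=b$ if $b\le2m$ and $b_*:=2m\kappa$ otherwise, and put $\mu_*:=\tau^{b_*/2m}$. In all statements involving $a$ we may assume $s_->-\infty$, since otherwise $\cK=0$.

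\begin{lemma}\label{weights}\quad
\begin{enumerate}[a)]
\item $V\le|\lambda|\mu_*/\mu$ for $\mu\ge\mu_*$, and $V\ge|\lambda|\mu_*/\mu$ for $\mu\le\mu_*$.
\item If $M\ge\tau^\kappa$, then $a\le\tau^{s_-}(\tau^\kappa/M)^{1/p}$.
\item If $b\ge2m$, then $|\lambda|a/W\le\tau^{s_-}\omega(\mu/\tau^\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We fix $\tau$ and regard the weights as functions of $\mu\ge1$.

a) At $\mu=\mu_*$ we have $V=\mu_*^{2m}$. For $b\le2m$ this holds because $M=\tau$. For $b>2m$ it follows from $M=\tau^\kappa$ and the definition of $\kappa$. As $n_i-m_j\le2m-1$, the function $V/\mu^{2m-1}$ is non-increasing, which gives the claim.

b) We have $a=\tau^{s_-}$ for $M=\tau^\kappa$, and $aM^{1/p}$ is non-increasing in $M$.

c) Here $\mu_*=\tau^\kappa$. For $\mu\ge\mu_*$ we use b) and $W\ge|\lambda|$. For $\mu\le\mu_*$ we write
\[
\frac{|\lambda|a}{V}=\min\Big\{\max_j\tau^{c_j-c_0}\mu^{2m}M^{-m_j-1/p},\ \min_i\tau^{-e_i}\mu^{2m}M^{-n_i-1/p}\Big\}.
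\]
Since $m_j,n_i\le2m-1$, each term on the right is non-decreasing even after division by $\mu^{1/p'}$. The value at $\mu_*$ is $\tau^{s_-}$, so that $|\lambda|a/V\le\tau^{s_-}(\mu/\mu_*)^{1/p'}$.
\end{proof}

\subsection{The equation on the boundary}

\begin{lemma}\label{inverse}
Assume \textup{(N)}. If $\lambda_0$ is sufficiently large, $S(\lambda)$ is invertible in $C^\infty(\Gamma)$ and in $\mathscr D'(\Gamma)$ for all $\lambda\in\Sigma$, and
\begin{equation}\label{3-4}
S^{-1}\in\Psi(1/W),\qquad S^{-1}-(\lambda+\Lambda^{b_*})^{-1}\in\Psi\big(|\lambda|^{-1}\omega(\mu/\mu_*)\big).
\end{equation}
\end{lemma}

\begin{proof}
By (N), $\sigma^{-1}$ satisfies the symbol estimates with weight $1/W$ for large $|\xi'|$. The usual parametrix construction gives $Q\in\Psi(1/W)$ with $SQ=1+P$, where $P\in\Psi(\tau^{-N})$ for every $N$. Then
\[
S(Q-\lambda^{-1}P)=1-P_1,\qquad P_1:=\lambda^{-1}(S-\lambda)P.
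\]
As $V\le\tau^{N_0}\mu^{2m-1}$ for some $N_0$, we have $\lambda^{-1}P\in\Psi(1/W)$, and the kernels of $\mu P_1$ are bounded in $C^\infty(\Gamma\times\Gamma)$. For large $\lambda_0$, the norm of $P_1$ in $L^2(\Gamma)$ is at most $\frac12$. The identity $(1-P_1)^{-1}=1+P_1+P_1(1-P_1)^{-1}P_1$ shows that $(1-P_1)^{-1}\in\Psi(1)$. So $S$ has a right inverse in $\Psi(1/W)$, and a left inverse is obtained in the same way.

By Lemma~\ref{calc}~c), $(\lambda+\Lambda^{b_*})^{-1}$ has the weight $\max\{\mu,\mu_*\}^{-2m}$. The difference in \eqref{3-4} equals $S^{-1}(\Lambda^{b_*}-(S-\lambda))(\lambda+\Lambda^{b_*})^{-1}$. It therefore has both of the weights
\[
V^{-1}+\mu_*^{-2m}\qquad\text{and}\qquad|\lambda|^{-2}(V+\mu_*^{2m}).
\]
We use the first for $\mu\le\mu_*$ and the second for $\mu\ge\mu_*$, and apply Lemma~\ref{weights}~a).
\end{proof}

\subsection{Estimates for the resolvent}

In view of \eqref{3-3}, the candidate for the resolvent of $\cA$ is
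\begin{equation}\label{3-5}
R(\lambda):=\begin{pmatrix}R_B+\cK S^{-1}\wt\cK'&\cK S^{-1}\\ S^{-1}\wt\cK'&S^{-1}\end{pmatrix}.
\end{equation}
We fix $\vartheta\in(\pi-\theta,\frac\pi2)$. Let $H_0^\infty(\Sigma_\vartheta)$ be the space of bounded holomorphic functions on $\Sigma_\vartheta$ with polynomial decay at $0$ and $\infty$. For a family $F$ of operators on $\Sigma$ we write
\[
F[h]:=\frac1{2\pi i}\int_{\partial\Sigma}h(\lambda_0-\lambda)F(\lambda)\,d\lambda\qquad(h\in H_0^\infty(\Sigma_\vartheta)),
\]
with $\partial\Sigma$ oriented upwards. We say that $F$ has \emph{property \textup{(H)}} in $L(X_1,X_2)$ if $\|\lambda F(\lambda)\|\lesssim1$ and $\|F[h]\|\lesssim\|h\|_\infty$ in the norm of this space. Note that
\begin{equation}\label{3-6}
\int_{\partial\Sigma}\omega(\mu/y)^{1/2}\,\frac{|d\lambda|}{|\lambda|}\lesssim1\qquad(y>0).
\end{equation}

\begin{lemma}[Diagonal entries]\label{diag}
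Assume \textup{(N)}.
\begin{enumerate}[a)]
\item $S^{-1}[h]\in\Psi(\|h\|_\infty)$, with $h$ as a parameter, and $S^{-1}$ has property \textup{(H)} in $L(Y)$.
\item $\cK S^{-1}\wt\cK'$ has property \textup{(H)} in $L(L^p(\Omega))$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The family $(\lambda+\Lambda^{b_*})^{-1}$ contributes $h(\lambda_0+\Lambda^{b_*})$ to $S^{-1}[h]$. This operator belongs to $\Psi(\|h\|_\infty)$ by Cauchy's estimates and Lemma~\ref{calc}~c). For the difference in \eqref{3-4}, we integrate the symbol estimates, using \eqref{3-6}. As $\lambda S^{-1}\in\Psi(1)$, property (H) follows from Lemma~\ref{calc}~b).

b) By the definition of $W$, we have $P_{ij}:=C_jS^{-1}E_i(\Lambda+\mu)^{n_i}\in\Psi(M^{m_j})$, and
\[
F:=\cK S^{-1}\wt\cK'=\sum_{i,j}K_jP_{ij}\,\big(\wt K_i(\Lambda+\mu)^{-n_i}\big)'.
\]
We apply Lemma~\ref{layer} to $K_j$ in $L^p$ and to $\wt K_i$ in $L^{p'}$. With $M\ge\mu$ and \eqref{2-1}, it gives
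\[
\|\one_\ell K_jP_{ij}\|\lesssim\mu^{-1/p}\omega(2^{-\ell}\mu),\qquad
\|\one_k\wt K_i(\Lambda+\mu)^{-n_i}\|\lesssim\mu^{1/p-2m}\omega(2^{-k}\mu).
\]
Hence $\|\one_\ell\,\lambda F(\lambda)\one_k\|\lesssim\omega(2^{-k}\mu)^{1/2}\omega(2^{k-\ell})^{1/2}$. By \eqref{3-6}, we also get $\|\one_\ell F[h]\one_k\|\lesssim\|h\|_\infty\,\omega(2^{k-\ell})^{1/2}$. Since $L^p(\Omega)$ is the $\ell^p$-sum of the spaces $L^p(\Omega_\ell)$, Schur's test finishes the proof.
\end{proof}

\begin{lemma}[Off-diagonal entries]\label{offdiag}
Assume \textup{(N)}. Then $F:=\cK S^{-1}$ has property \textup{(H)} in $L(B^{s_-}_{pp}(\Gamma),L^p(\Omega))$. If $b\ge2m$, we moreover have
\begin{equation}\label{3-7}
\|\lambda F(\lambda)g\|_{L^p(\Omega)}\lesssim\|g\|_{B^{s_-}_{p\infty}(\Gamma)}\qquad(g\in C^\infty(\Gamma)).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\tau=2^k$, and operator norms are taken in $L(L^p(\Gamma),L^p(\Omega))$. We decompose $g=\sum_k\Pi_kg_k$ with $g_k:=(\Pi_{k-1}+\Pi_k+\Pi_{k+1})g$, where $\Pi_{-1}:=0$. The matrix $(\omega(2^{\kappa k-\ell})^{1/2})_{k,\ell}$ has bounded row and column sums. By Schur's test, property (H) will therefore follow from
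\begin{equation}\label{3-8}
\|\one_\ell\,\lambda F(\lambda)\Pi_k\|+\|\one_\ell F[h]\Pi_k\|\lesssim\tau^{s_-}\omega(2^{-\ell}\tau^\kappa)^{1/2}\qquad(\|h\|_\infty\le1).
\end{equation}
Lemma~\ref{layer} shows that, for $P\in\Psi(w)$ and $\alpha\in\{0,1\}$,
\begin{equation}\label{3-9}
\|\one_\ell\,(\partial_\lambda^\alpha\cK)(\lambda)P\Pi_k\|\lesssim w\,a\,M^{-2m\alpha}\omega(2^{-\ell}M).
\end{equation}

(i) Let $b\ge2m$. We have $\omega(\mu/\tau^\kappa)\le\omega(M/\tau^\kappa)$, because either $M=\mu$ or $\mu\le M\le\tau^\kappa$. From \eqref{3-9} with $P=\lambda S^{-1}$, Lemma~\ref{weights}~c) and \eqref{2-1} we obtain
\begin{equation}\label{3-10}
\begin{aligned}
\|\one_\ell\,\lambda F(\lambda)\Pi_k\|&\lesssim\tau^{s_-}\omega(\mu/\tau^\kappa)\,\omega(2^{-\ell}M)\\
&\le\tau^{s_-}\omega(\mu/\tau^\kappa)^{1/2}\omega(2^{-\ell}\tau^\kappa)^{1/2}.
\end{aligned}
\end{equation}
Together with \eqref{3-6}, this gives \eqref{3-8}. Multiplying \eqref{3-10} by $\|g_k\|_p$ and summing first over $\ell$ and then over $k$, we get \eqref{3-7}.

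(ii) Let $b<2m$, so that $\kappa=1$. For $P\in\Psi(1)$, \eqref{3-9}, Lemma~\ref{weights}~b) and \eqref{2-1} yield
\begin{equation}\label{3-11}
\begin{aligned}
\|\one_\ell\,(\partial_\lambda^\alpha\cK)(\lambda)P\Pi_k\|&\lesssim\tau^{s_--2m\alpha}(\tau/M)^{1/p}\omega(2^{-\ell}M)\\
&\le\tau^{s_--2m\alpha}\omega(2^{-\ell}\tau).
\end{aligned}
\end{equation}
This bounds the first term in \eqref{3-8}. For the second term we need cancellation. With $z:=\lambda_0-\lambda$ and $\psi_k(z):=\tau^{2m}/(\tau^{2m}+z)$, we write
\[
F[h]=\cK(\lambda_0)\,S^{-1}[\psi_kh]+F_k[h],\qquad F_k(\lambda):=\big(\cK(\lambda)-\psi_k(z)\cK(\lambda_0)\big)S(\lambda)^{-1}.
\]
As $\|\psi_kh\|_\infty\le1$, the first summand is controlled by Lemma~\ref{diag}~a) and \eqref{3-11}. By \eqref{3-6}, it remains to show that, on $\partial\Sigma$,
\[
\|\one_\ell\,\lambda F_k(\lambda)\Pi_k\|\lesssim\tau^{s_-}\omega(\mu/\tau)^{1/2}\omega(2^{-\ell}\tau)^{1/2}.
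\]
For $\mu\ge\tau$ we treat the two terms of $F_k$ separately. For $\cK(\lambda)$ we use the first line of \eqref{3-11} and \eqref{2-1}. For $\cK(\lambda_0)$ we use the second line and $|\psi_k(z)|\lesssim(\tau/\mu)^{2m}$. For $\mu\le\tau$ we write
\[
\cK(\lambda)-\psi_k(z)\cK(\lambda_0)=\int_{\lambda_0}^\lambda(\partial_\lambda\cK)(\zeta)\,d\zeta+(1-\psi_k(z))\cK(\lambda_0).
\]
The path has length $|z|\lesssim\mu^{2m}$, and $|1-\psi_k(z)|\lesssim(\mu/\tau)^{2m}$. So \eqref{3-11} gives the bound $\tau^{s_-}(\mu/\tau)^{2m}\omega(2^{-\ell}\tau)$, which is sufficient.
\end{proof}

\section{Generation and maximal regularity}\label{sec4}

\subsection{Necessary conditions}

Recall that a set $\mathcal F$ of operators is $R$-bounded if $\mathbb E\|\sum_k\eps_kF_kg_k\|\lesssim\mathbb E\|\sum_k\eps_kg_k\|$ for all finite families $F_k\in\mathcal F$ and vectors $g_k$, where the $\eps_k$ are independent random signs. The following lemma does not require (N).

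\begin{lemma}\label{nec}
Let $F(\lambda)\in L(Y,L^p(\Omega))$ be a bounded family, defined for large real $\lambda$, such that
\[
F(\lambda)S(\lambda)\rho=\lambda\cK(\lambda)\rho\qquad(\rho\in C^\infty(\Gamma)).
\]
Then $Y\subset B^{s_-}_{p\infty}(\Gamma)$. If the family is $R$-bounded, or if $b<2m$, then $Y\subset B^{s_-}_{pp}(\Gamma)$.
\end{lemma}

\begin{proof}
Fix $j$ with $s_-=c_j-\kappa(m_j+\frac1p)$. Choose local coordinates, a covector $\xi_0\ne0$ and a vector $v$ with $C_j^0(0,\xi_0)v\ne0$. Let $N$ be a large integer.

(i) We use two sequences of test functions, for large $k$. The first one is
\begin{equation}\label{4-1}
\rho_k:=\chi e^{i2^kx'\xi_0}v,\qquad\phi_k:=\overline{C_j^0(x',\xi_0)v}\;\chi e^{-i2^kx'\xi_0},
\end{equation}
where $\chi$ is a real cut-off function with $\chi(0)\ne0$. The second one is
\begin{equation}\label{4-2}
\rho_k:=\psi(2^kx')v,\qquad\phi_k:=\phi(2^kx'),
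\end{equation}
where $\psi:=\Delta^N\psi_0$ with $0\ne\psi_0\in C_0^\infty(\R^{n-1})$. In the second case, $2^{-kc_j}(C_j\rho_k)(2^{-k}\,\cdot)$ tends to $C_j^0(0,D')\psi v$ locally uniformly, by dominated convergence in the Fourier integral. The limit is not zero, because $\widehat\psi\ne0$ almost everywhere. We choose $\phi\in C_0^\infty(\R^{n-1})$ such that its pairing with this limit does not vanish. Using Lemma~\ref{calc}~d) for \eqref{4-1}, we get in both cases
\begin{equation}\label{4-3}
2^{kc_j}\|\rho_k\|_p\|\phi_k\|_{p'}\lesssim|\spk{C_j\rho_k,\phi_k}|.
\end{equation}
Differentiation and integration by parts show that, in both cases and for every $\bar q\in(1,\infty)$,
\begin{equation}\label{4-4}
\|(2^{-k}\Lambda)^{\pm2N}\rho_k\|_{\bar q}\lesssim\|\rho_k\|_{\bar q},\qquad\|(1+2^{-k}\Lambda)^{4m}\phi_k\|_{p'}\lesssim\|\phi_k\|_{p'}.
\end{equation}

(ii) Put $y_k:=2^{\kappa k}$. We call a large real number $\lambda$ \emph{admissible for $k$} if $M=y_k$ and $W=\lambda$ at $\tau=2^k$. By Lemma~\ref{weights}~a), $y_k^{2m}$ is admissible for $k$. For an admissible $\lambda_k$, let
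\[
g_k:=\lambda_k^{-1}S(\lambda_k)\rho_k,\qquad u_k:=F(\lambda_k)g_k=\cK(\lambda_k)\rho_k.
\]
Since $W$ is a weight, we have $\lambda_k^{-1}S(\lambda_k)\in\Psi(\omega(2^{-k}\tau)^{-N_0})$, with $N_0$ independent of $N$. We estimate the norm of $\Pi_\ell\lambda_k^{-1}S(\lambda_k)(2^{-k}\Lambda)^{\mp2N}$ by Lemma~\ref{calc} and use \eqref{4-4}. If $N$ is large enough, this gives
\begin{equation}\label{4-5}
2^{\ell s}\|\Pi_\ell g_k\|_{\bar q}\lesssim2^{-|\ell-k|}\,2^{ks}\|\rho_k\|_{\bar q}\qquad(\ell\ge0).
\end{equation}
On the other hand, $(\lambda_k-A)u_k=0$ and $B_ju_k=C_j\rho_k$. Lemma~\ref{trace} with $y=y_k\ge2^k$, combined with \eqref{4-3} and \eqref{4-4}, yields
\begin{equation}\label{4-6}
2^{ks_-}\|\rho_k\|_p\lesssim y_k^{1/p'}\int_0^{\eps_0/y_k}\|u_k(\cdot,x_n)\|_p\,dx_n.
\end{equation}
All constants are independent of the choice of the admissible $\lambda_k$.

(iii) By \eqref{4-6}, H\"older's inequality, the embedding $B^s_{q1}\subset Y$ and \eqref{4-5},
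\[
2^{ks_-}\|\rho_k\|_p\lesssim\|u_k\|_{L^p(\Omega)}\lesssim\|g_k\|_Y\lesssim2^{ks}\|\rho_k\|_q.
\]
Letting $k\to\infty$, we get $s\ge s_-$ from \eqref{4-1} and $s-s_-\ge(n-1)(\frac1q-\frac1p)$ from \eqref{4-2}. By \eqref{2-2}, this means $Y\subset B^{s_-}_{p\infty}(\Gamma)$.

(iv) For the second statement it suffices, by \eqref{2-3}, to assume $s=s_-$ and to show $r\le p$. There are arbitrarily long intervals $I$ of large integers, and admissible $\lambda_k$ for $k\in I$, such that the $R$-bound of $\{F(\lambda_k):k\in I\}$ is bounded independently of $I$. If $F$ is $R$-bounded, we take $\lambda_k=y_k^{2m}$. If $b<2m$, we place $I$ so far out that $b\max I\le2m\min I$. Then the single number $2^{2m\min I}$ is admissible for all $k\in I$, and the $R$-bound of a single operator is its norm.

We use the sequence \eqref{4-1}, whose Lebesgue norms do not depend on $k$. Let $U:=(\sum_{k\in I}|2^{-ks}u_k|^2)^{1/2}$, and let $H(y)$ be the mean value over $(0,y)$ of the function $x_n\mapsto\|U(\cdot,x_n)\|_p$, extended by zero for $x_n>\eps_0$. By \eqref{4-6},
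\[
1\lesssim\int_{\eps_0/y_k}^{2\eps_0/y_k}H(y)^p\,dy\qquad(k\in I).
\]
These intervals are disjoint. Hardy's inequality, the Khintchine--Kahane inequalities and the $R$-bound now give
\[
(\#I)^{1/p}\lesssim\|U\|_{L^p(\Omega)}\lesssim\mathbb E\Big\|\sum_{k\in I}\eps_k2^{-ks}u_k\Big\|_{L^p(\Omega)}\lesssim\mathbb E\Big\|\sum_{k\in I}\eps_k2^{-ks}g_k\Big\|_Y.
\]
For $\bar q:=\max\{q,r\}$ we have $B^s_{\bar qr}(\Gamma)\subset F^s_{\bar qr}(\Gamma)\subset Y$. By \eqref{4-5}, the right-hand side is therefore $\lesssim(\#I)^{1/r}$. Hence $r\le p$.
\end{proof}

\subsection{The main result}

We say that $\cA$ has \emph{maximal regularity} if, for $0<T<\infty$, the map $\partial_t-\cA$ is an isomorphism from $\{U\in H^1_p((0,T);X)\cap L^p((0,T);D(\cA)):U(0)=0\}$ onto $L^p((0,T);X)$. This property does not depend on the exponent in time. It implies that $\cA$ generates a holomorphic semigroup and that $\lambda(\lambda-\cA)^{-1}$ is $R$-bounded for large real $\lambda$ (\cite{We}). Conversely, as $X$ is a UMD space, it follows from a bounded $H^\infty$-calculus of angle less than $\frac\pi2$ for some shift of $-\cA$. See \cite{PS}, Sections~3.5 and~4.4, for these facts.

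\begin{theorem}\label{main}
Assume \textup{(A1)--(A3)} and \textup{(N)}. Let $p,q,r\in(1,\infty)$, $s\in\R$ and $Y=F^s_{qr}(\Gamma)$, and let $b$ and $s_\pm$ be given by \eqref{3-1} and \eqref{3-2}.
\begin{enumerate}[a)]
\item The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\cA$ has maximal regularity in $L^p(\Omega)\times Y$.
\item For large $\lambda_0$, the operator $\lambda_0-\cA$ has a bounded $H^\infty(\Sigma_\vartheta)$-calculus for every $\vartheta>\pi-\theta$.
\item $B^{s_+}_{pp}(\Gamma)\subset Y\subset B^{s_-}_{pp}(\Gamma)$.
\end{enumerate}
\item If $b<2m$, then $\cA$ generates a $C_0$-semigroup if and only if the statements in \textup{a)} hold.
\item If $b\ge2m$, then $\cA$ generates a $C_0$-semigroup if and only if
\[
B^{s_+}_{p1}(\Gamma)\subset Y\subset B^{s_-}_{p\infty}(\Gamma).
\]
\end{enumerate}
Whenever the semigroup exists, it is holomorphic of angle at least $\theta-\frac\pi2$. The necessity of the embeddings in \textup{a)--c)} holds without \textup{(N)}.
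\end{theorem}

\begin{proof}
We begin with sufficiency. Assume \eqref{M}. The diagonal entries of \eqref{3-5} have property (H) by Proposition~\ref{known}~a) and Lemma~\ref{diag}. The entry $\cK S^{-1}$ has property (H) in $L(Y,L^p(\Omega))$ by Lemma~\ref{offdiag}. The same lemma for the transposed problem (Remark~\ref{transp}) gives property (H) for $\wt\cK(S')^{-1}$ in $L(Y',L^{p'}(\Omega))$, hence for $S^{-1}\wt\cK'$ in $L(L^p(\Omega),Y)$. Thus $R$ has property (H) in $L(X)$. If $b\ge2m$ and only \eqref{G} holds, we use \eqref{3-7} for the off-diagonal entries and still obtain $\|\lambda R(\lambda)\|_{L(X)}\lesssim1$ on $\Sigma$.

In both situations $(\lambda-\cA)R(\lambda)=1$ holds on smooth functions, and hence on $X$, because $\cA$ is closed. By \eqref{3-3} and Lemma~\ref{inverse}, $\lambda-\cA$ is injective. So $R(\lambda)=(\lambda-\cA)^{-1}$ on $\Sigma$, and $\cA$ generates a holomorphic semigroup of angle at least $\theta-\frac\pi2$. Under \eqref{M}, the identity $R[h]=h(\lambda_0-\cA)$ gives (ii), and (ii) implies (i).

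For necessity, let $\cA$ generate a $C_0$-semigroup. Then the operator matrix $\lambda(\lambda-\cA)^{-1}=(F_{\alpha\beta}(\lambda))_{\alpha,\beta=1,2}$ is bounded for large real $\lambda$. For smooth $\rho$ we have $(\lambda-\cA)(\cK\rho,\rho)=(0,S\rho)$, so that
\[
F_{12}S\rho=\lambda\cK\rho.
\]
From \eqref{3-3} with $g=0$ we get $SF_{21}=\lambda\wt\cK'$, that is,
\[
F_{21}'S'\rho=\lambda\wt\cK\rho.
\]
We apply Lemma~\ref{nec} to $F_{12}$ and, for the transposed problem, to $F_{21}'$. This gives \eqref{G}, and it gives \eqref{M} if $b<2m$. If $\cA$ has maximal regularity, then $F_{12}$ and $F_{21}$ are $R$-bounded. So is $F_{21}'$, since $R$-boundedness passes to transposes in UMD spaces (\cite{HNVW}, Proposition~8.4.1). Again Lemma~\ref{nec} yields \eqref{M}. Condition (N) was not used in this part.
\end{proof}

\subsection{The space $L^p(\Omega)\times L^p(\Gamma)$}

For differential problems in which $B_0$ has order less than $2m$, we can dispense with (N) as a hypothesis. The function $\sigma(x',\xi',0)$ is a sum of homogeneous terms of degree at most $b$. Let $\sigma_b(x',\xi')$ be its part of degree $b$. For $b>0$, this is the principal symbol of the operator $C_0+B_0\cK(\lambda_0)$.

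\begin{theorem}\label{Lp}
Assume \textup{(A1)--(A3)}, where $C_0,C_j,E_i$ are differential operators and $e_i+n_i<2m$ for all $i$. Then $\cA$ generates a holomorphic semigroup in $L^p(\Omega)\times L^p(\Gamma)$ and satisfies $D(\cA)\subset L^p(\Omega)\times H^b_p(\Gamma)$ if and only if the following two conditions hold.
\begin{itemize}
\item[\textup{\textbf{(L1)}}] $c_j\le\max\{1,\frac{c_0}{2m}\}\,(m_j+\frac1p)$ for $j=1,\dots,md$.
\item[\textup{\textbf{(L2)}}] Either $b=0$, or all eigenvalues of $\sigma_b(x',\xi')$ have positive real part whenever $\xi'\ne0$.
\end{itemize}
In this case,
\begin{equation}\label{4-7}
D(\cA)=\{(v+\cK(\lambda_0)\rho,\rho):v\in D(A_B),\ \rho\in H^b_p(\Gamma)\}.
\end{equation}
If, in addition, $p<2$ and equality holds in \textup{(L1)} for some $j$, then $\cA$ does not have maximal regularity. In all other cases of \textup{(L1)} and \textup{(L2)}, $\cA$ has maximal regularity, and $\lambda_0-\cA$ has a bounded $H^\infty$-calculus of angle less than $\frac\pi2$.
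\end{theorem}

\begin{proof}
(i) As $\kappa\ge1$ and $e_i\le2m-1-n_i$, we have $s_+>0$. If $c_j\le y(m_j+\frac1p)$ for all $j$ and some $y\ge1$, then $e_i+c_j<y(2m-n_i+m_j)$ for all $i,j$. We apply this with $y=\kappa$ and with $y=\max\{1,\frac{c_0}{2m}\}$. It follows that (L1) is equivalent to $s_-\le0$, and that it implies $\kappa=\max\{1,\frac{c_0}{2m}\}$. By the last statement of Theorem~\ref{main}, (L1) is necessary even for the generation of a $C_0$-semigroup. We assume it from now on.

(ii) We claim that, with $\tau=|\xi'|$,
\begin{equation}\label{4-8}
W\le|\lambda|+\tau^b,\qquad\sigma=\lambda+\sigma_b+o(|\lambda|+\tau^b)\quad(\tau,|\lambda|\to\infty).
\end{equation}
Let $Z:=\max\{\tau^\kappa,\mu\}\ge M$. The coupling terms in $\sigma$ and $V$ are bounded by
\[
\tau^{e_i+c_j}M^{n_i-m_j}\le M^{2m-1-m_j}Z^{m_j+1/p}\le Z^{2m-1/p'}.
\]
If $c_0\ge2m$, then $Z^{2m}=\max\{\tau^{c_0},|\lambda|\}$. So $b=c_0$, $\sigma_b=C_0^0$, and \eqref{4-8} follows. If $c_0<2m$, then $Z=M$ and $b<2m$. We have $V=\tau^b$ for $\mu\le\tau$ and $V\le|\lambda|$ for $\mu\ge\tau$, which is the first claim. Let $\eps\in(0,1)$. For $\mu\ge\eps\tau$, both $\sigma-\lambda$ and $\sigma_b$ are $o(|\lambda|)$. For $\mu\le\eps\tau$, the smoothness and homogeneity of $\pi_{ij}$ give $|\sigma-\lambda-\sigma_b|\lesssim\eps\tau^b+\tau^{b-1}$. This proves \eqref{4-8}.

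(iii) Assume (L2). By \eqref{4-8} and compactness, (N) holds if $\theta>\frac\pi2$ is close enough to $\frac\pi2$. If $s_-<0$, then \eqref{M} holds. If $s_-=0$, then $c_0>2m$, because the $c_j$ are integers. In this case $b>2m$ and \eqref{G} holds, while \eqref{M} holds if and only if $p\ge2$, by \eqref{2-3}. So Theorem~\ref{main} gives all statements on the semigroup, maximal regularity and the $H^\infty$-calculus. By Lemma~\ref{inverse}, $S(\lambda_0)$ is an isomorphism from $H^b_p(\Gamma)$ onto $L^p(\Gamma)$, and $\wt\cK'=-B_0R_B$ maps $L^p(\Omega)$ into $L^p(\Gamma)$. Hence \eqref{4-7} follows from \eqref{3-3}.

(iv) Conversely, let $\cA$ generate a holomorphic semigroup, let $D(\cA)\subset L^p(\Omega)\times H^b_p(\Gamma)$, and let $b>0$. By the closed graph theorem and the resolvent estimate, applied to $(\cK(\lambda)\rho,\rho)$, we have $\|\Lambda^b\rho\|_p\lesssim\|S(\lambda)\rho\|_p$ for smooth $\rho$ and large $\Re\lambda$. Suppose that $\sigma_b(x_0,\xi_0)v=-zv$ with $\Re z\ge0$, $\xi_0\ne0$ and $|v|=1$. We insert $\rho=\chi e^{i\tau x'\xi_0}v$ and $\lambda=\tau^bz+\tau^{b/2}$, divide by $\tau^b$, and let $\tau\to\infty$. Lemma~\ref{calc}~d) and \eqref{4-8} give
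\[
\|\chi\|_p\lesssim\|(z+\sigma_b(\cdot,\xi_0))\chi v\|_p,
\]
with a constant independent of $\chi$. This is impossible if $\chi\ne0$ is supported close to $x_0$. Hence (L2) holds.
\end{proof}

\begin{remark}[Boundary noise]
In the situation of Theorem~\ref{main}, let $p\ge2$ and $Y=H^s_p(\Gamma)$ with $s_-\le s<s_+$. Then \eqref{M} holds and $X$ is isomorphic to an $L^p$-space. By \cite{NVW}, the bounded $H^\infty$-calculus implies stochastic maximal regularity, for all time exponents larger than $2$. This applies in particular to noise in the dynamic boundary condition, which may be distribution-valued if $s_-<0$.
\end{remark}

\section{Applications and counterexamples}\label{sec5}

We first consider the linearized Cahn--Hilliard equation
\[
\partial_tu+\Delta^2u=f\ \text{ in }\Omega,\qquad u=\rho,\quad\partial_\nu\Delta u=0\ \text{ on }\Gamma,
\]
where $\nu$ is the outer normal, with one of the dynamic conditions
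\begin{align}
\partial_t\rho+\partial_\nu u-\Delta_\Gamma\rho&=g,\label{5-1}\\
\partial_t\rho-\Delta_\Gamma(\partial_\nu u-\beta\Delta_\Gamma\rho)&=g\qquad(\beta\ge0).\label{5-2}
\end{align}
The first is the condition studied in \cite{PRZ} and \cite{DPRS}. The second is the linearization of the model of Liu and Wu \cite{LW}.

\begin{corollary}\label{CH}
For each of the conditions \eqref{5-1} and \eqref{5-2} and every $\vartheta>0$, a shift of $-\cA$ has a bounded $H^\infty(\Sigma_\vartheta)$-calculus in $L^p(\Omega)\times L^p(\Gamma)$. For \eqref{5-1}, the operator $\cA$ generates a $C_0$-semigroup in $L^p(\Omega)\times B^s_{pp}(\Gamma)$ if and only if $-\frac1p\le s\le3-\frac1p$, and it then has maximal regularity.
\end{corollary}

\begin{proof}
By \cite{DPRS}, Lemma~5.1, (A1) holds for every $\theta<\pi$ with $B_1=\gamma_0$ and $B_2=\partial_\nu\Delta$. We take $G_1=\partial_\nu$ and $G_2=\gamma_0\Delta$. Then $C_1=1$ and $C_2=E_2=0$, so (L1) holds. For $\lambda=0$ we have $v_1=e^{-|\xi'|x_n}$ and $\pi_{11}=|\xi'|$. Hence $\sigma_b=|\xi'|^2$ for \eqref{5-1}. For \eqref{5-2} we get $\sigma_b=\beta|\xi'|^4$ if $\beta>0$ and $\sigma_b=|\xi'|^3$ if $\beta=0$. By \eqref{4-8}, (N) holds for every $\theta<\pi$. Finally, $\kappa=1$ and $s_-=-\frac1p$, while $s_+=3-\frac1p$ for \eqref{5-1} and $s_+=1-\frac1p$ for \eqref{5-2}. Now we apply Theorem~\ref{main}.
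\end{proof}

For \eqref{5-1}, generation was known for $2-\frac1p\le s\le3-\frac1p$ (\cite{PRZ}, Remark~2.2) and, in the half-space, for the boundary space $L^p$ (\cite{DPRS}, Theorem~5.6).

In the remaining examples $A=\Delta$, $B_1=\gamma_0$ and $G_1=\partial_\nu$. Then
\[
\sigma=\lambda+C_0^0+E_1^0C_1^0\sqrt{\lambda+|\xi'|^2}.
\]
Suppose that each of $C_0,C_1,E_1$ is zero or has a positive principal symbol. Then the arguments of the three summands lie between $0$ and $\arg\lambda$, and so (N) holds for every $\theta<\pi$.

\begin{corollary}\label{counter}
Consider the heat equation $\partial_tu-\Delta u=f$ in $\Omega$. Let $\alpha>0$, $\beta\ge1$ and $p_*:=\beta/(2\alpha)$.
\begin{enumerate}[a)]
\item With the boundary conditions
\[
u=(-\Delta_\Gamma)^\alpha\rho,\qquad\partial_t\rho+(-\Delta_\Gamma)^\beta\rho=g,
\]
the operator $\cA$ generates a holomorphic semigroup in $L^p(\Omega)\times L^p(\Gamma)$ if and only if $p\le p_*$. It has maximal regularity if and only if $p<p_*$ or $p=p_*\ge2$.
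\item With the boundary conditions
\[
u=0,\qquad\partial_t\rho+(-\Delta_\Gamma)^\beta\rho+(-\Delta_\Gamma)^\alpha\partial_\nu u=g,
\]
the same holds with $p'$ in place of $p$ in the conditions involving $p_*$.
\item With the boundary conditions of the linearized Stefan problem with surface tension,
\[
u=-\Delta_\Gamma\rho,\qquad\partial_t\rho+\partial_\nu u=g,
\]
the operator $\cA$ generates a holomorphic semigroup in $L^p(\Omega)\times H^s_p(\Gamma)$ if and only if $s=2-\frac2p$. For this $s$, it has maximal regularity if and only if $p=2$.
\end{enumerate}
All these semigroups have angle $\frac\pi2$.
\end{corollary}

\begin{proof}
In a) and b) we have $b=2\beta\ge2$ and $\kappa=\beta$. In a), $s_-=2\alpha-\beta/p$ and $s_+=\infty$. In b), $s_-=-\infty$ and $s_+=\beta/p'-2\alpha$. In c), $b=3$, $\kappa=2$ and $s_-=s_+=2-\frac2p$. We always have $B^s_{p1}\subset H^s_p\subset B^s_{p\infty}$, whereas $H^s_p\subset B^s_{pp}$ holds exactly for $p\ge2$ and $B^s_{pp}\subset H^s_p$ exactly for $p\le2$. The claims follow from Theorem~\ref{main}.
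\end{proof}

\begin{remark}
a) For every $p\ne2$, parts a) and b) provide a holomorphic semigroup in $L^p(\Omega)\times L^p(\Gamma)$ without maximal regularity. For rational $p$ one can choose $\alpha$ and $\beta$ as integers, so that the problem is differential. Problem \eqref{1-2} is the case $\alpha=1$, $\beta=3$.

b) The failure does not depend on the triangular structure of \eqref{1-2}. By Theorem~\ref{Lp}, it persists if $\partial_\nu u$ is added to the equation for $\rho$, and under all small smooth perturbations of the coefficients which preserve the orders.

c) For the Stefan problem, Theorem~\ref{main} shows that $B^{2-2/p}_{pp}(\Gamma)$ is the only space $F^s_{qr}(\Gamma)$ which gives maximal regularity. This is the space used in \cite{DPZ} and \cite{PS}.
\end{remark}

\begin{example}
Consider the heat equation with the Wentzell boundary condition
\[
u=\rho,\qquad\partial_t\rho+\partial_\nu u-\beta\Delta_\Gamma\rho=g\qquad(\beta\ge0).
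\]
Here $s_-=-\frac1p$ and $s_+=1-\frac1p$. By Theorem~\ref{main}, $\cA$ generates a semigroup in $L^p(\Omega)\times L^q(\Gamma)$ if and only if
\[
\frac np-1\le\frac{n-1}q\le\frac np,
\]
and a shift of $-\cA$ then has a bounded $H^\infty$-calculus. Now let $Y=H_p^{1-1/p}(\Gamma)$ with $p>2$, or $Y=H_p^{-1/p}(\Gamma)$ with $p<2$. Without surface diffusion we have $b=1$, and there is no $C_0$-semigroup in $L^p(\Omega)\times Y$. For $\beta>0$ we have $b=2$, and there is a holomorphic semigroup without maximal regularity.
\end{example}

\end{document}
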